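\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\depth}{depth}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\vL}{\varLambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\lra}{\longrightarrow}

\begin{document}
\title[Cohen-Macaulay approximation by lifting submodules]
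{Smoothness of Cohen-Macaulay approximation\\ by lifting submodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R.~Ile showed that Cohen-Macaulay approximation induces maps of deformation functors, and gave conditions under which they are smooth or define linear sections of versal base spaces. We give short proofs of his three main theorems. The first two, and the construction of the maps, follow from one lifting property of submodules, which amounts to solving a matrix equation $ud=0$. The proof also removes the versality hypothesis from the smoothness statements.
\end{abstract}
\maketitle

\section{Introduction}
The purpose of this article is to give short proofs of the main theorems in R.~Ile's deformation theory of Cohen-Macaulay approximation \cite{ile:19}.

Let $k$ be a field, $A$ a Cohen-Macaulay local algebraic $k$-algebra and $N$ a finite $A$-module. By M.~Auslander and R.-O.~Buchweitz \cite{AB}, the module $N$ sits in exact sequences
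\begin{equation}\label{eq.AB}
0\to L\lra M\xrightarrow{\;\pi\;} N\to 0\qquad\text{and}\qquad 0\to N\lra L'\lra M'\to 0
\end{equation}
where $M$ and $M'$ are maximal Cohen-Macaulay (MCM), while $L$ and $L'$ have finite injective dimension. Ile extended these sequences to flat families in \cite{ile:12}. For minimal sequences he obtained in \cite{ile:19} maps
\[
\sigma_T\colon \Def_{(A,N)}\lra\Def_{(A,T)},\qquad T=L,\,M,\,L',\,M',
\]
between the functors of deformations of the algebra and the module together, over henselian local base rings. We prove:

\begin{thmA}
The map $\sigma_{L'}$ is smooth whenever $\Ext^1_A(N,M')=0$. In particular it is then formally smooth and takes versal elements to versal elements.
\end{thmA}

\begin{thmB}
The map $\sigma_{M}$ is smooth whenever $\Ext^1_A(L,N)=0$. In particular it is then formally smooth and takes versal elements to versal elements.
\end{thmB}

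These contain Theorems A and B of \cite{ile:19}. There the $\Ext$ conditions give formal smoothness, and smoothness is obtained if $\Def_{(A,N)}$ has a versal element. The sequel \cite{ile:19b} provides versal elements for isolated singularities. We need no such hypothesis. Theorem \ref{thm.sigma} gives the full statement, which includes injectivity, the maps $\sigma_L$ and $\sigma_{M'}$, and the case of a fixed deformation of the algebra.

Ile's third theorem concerns $B=A/J$, where $J$ is generated by a regular sequence. Its precise form is Theorem \ref{thm.C}.

\begin{thmC}
Let $N$ be an MCM $B$-module which lifts to $A/J^2$. Let $R^N$ and $R^M$ be minimal \textup{(}formally\textup{)} versal base rings for the deformations of the $B$-module $N$ and of the $A$-module $M$. Then $R^N$ is the quotient of $R^M$ by an ideal generated by linear forms.
\end{thmC}

The proofs of Theorems A and B in \cite{ile:19} start from the relative approximation theory of \cite{ile:12} and compare obstruction classes and torsor actions. To pass from Artin rings to henselian rings they use Andr\'e-Quillen cohomology, Artin's finiteness condition (S2), a theorem of H.~Flenner, and two applications of Artin-Popescu approximation.

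We deform the whole exact sequence instead. Both theorems then say that a submodule $X\subseteq Y$ follows every deformation of $Y$ if $\Ext^1_A(X,Y/X)=0$. To lift the submodule is to lift generators $u$ and relations $d$ so that $ud=0$. This is a polynomial equation over the deformed algebra itself. It is solved order by order in a few lines, and one application of M.~Artin's original approximation theorem gives a henselian solution. The same lifting property constructs the maps $\sigma_T$. For Theorem C, a Yoneda product replaces the syzygy and duality arguments of \cite{ile:19}, and a $2\times2$ block matrix replaces the comparison of four-term extensions.

Several of the ideas are old. Lemma \ref{lem.step} is A.~Grothendieck's obstruction calculation for the Quot functor \cite[\S5]{FGA}, written in terms of lifting relations as in \cite{art:76}. Deforming a map and then forgetting its source or target is the method of E.~Horikawa and Z.~Ran; see \cite{ran}, and \cite{IM} for maps of sheaves. When $L$ is free there is no equation to solve, and our proof of Theorem B becomes that of \cite[5.14]{ile:19}, which extends a result of A.~Ishii \cite[3.2]{ish}. The plan for Theorem C, to split $M/JM\to N$ and then compare base rings, is Ile's. The splitting itself is part of \cite[6.10]{ile:19} and generalises a result of Auslander, S.~Ding and \O.~Solberg \cite[4.5]{ADS}. Our proof of it resembles the use of the first infinitesimal neighbourhood by D.~Arinkin and A.~C\u{a}ld\u{a}raru \cite{AC}.

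Section \ref{sec.prelim} has the definitions and the standard facts we use. Submodules are lifted in Section \ref{sec.lift}. Theorems A and B are proved in Section \ref{sec.maps} and Theorem C in Section \ref{sec.C}. No result of \cite{ile:12,ile:19,ile:19b} is used in the proofs. Rings are commutative, and modules are finite throughout.

\section{Preliminaries}\label{sec.prelim}

\subsection{Deformation functors}
Fix a noetherian ring $\vL$ and a finite map $\vL\to k$ with kernel $\m_\vL$. (The excellence of $\vL$ assumed in \cite{ile:19} will not be needed.) Let $\mathsf H$ be the category of noetherian henselian local $\vL$-algebras with residue field $k$. An algebra is \emph{algebraic} if it is the henselisation of an algebra of finite type at a maximal ideal.

Let $A$ be a local algebraic $k$-algebra. A \emph{deformation} of $A$ to $S\in\mathsf H$ is a flat, local and algebraic map $S\to\mc A$ with an isomorphism $\mc A\otimes_Sk\cong A$. A deformation of an $A$-module $T$ over $\mc A$ is an $S$-flat $\mc A$-module $\mc T$ with an isomorphism $\mc T\otimes_Sk\cong T$. A deformation of a short exact sequence $E$ over $\mc A$ is a short exact sequence $\mc E$ of $S$-flat $\mc A$-modules with an isomorphism $\mc E\otimes_Sk\cong E$. The isomorphism classes of pairs $(\mc A,\mc T)$ and $(\mc A,\mc E)$ form functors $\Def_{(A,T)}$ and $\Def_{(A,E)}$ on $\mathsf H$. Base change is the henselised tensor product; along $S\to S/I$ it is reduction modulo $I$.

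One may instead fix a flat algebraic $\vL$-algebra $\mc A$ with $\mc A\otimes_\vL k=A$, and allow only its base changes $\mc A_S$ and isomorphisms which are the identity on $\mc A_S$. This gives functors $\Def^{\mc A}_T$ and $\Def^{\mc A}_E$.

A map of functors $F\to G$ is \emph{smooth} if
\[
F(S)\lra F(S/I)\times_{G(S/I)}G(S)
\]
is surjective for every $S\in\mathsf H$ and every proper ideal $I$. It is \emph{formally smooth} if this holds for artinian $S$. Smooth maps are closed under composition. Our functors have a single element over $k$, so a smooth map between them is surjective.

Put $h_R=\Hom_{\mathsf H}(R,-)$. An element of $F(R)$ is \emph{versal} if $R$ is algebraic over $\vL$ and the induced map $h_R\to F$ is smooth. An element of $\varprojlim F(R/\m_R^q)$ is \emph{formally versal} if the induced map $h_R\to F$ on Artin rings is formally smooth.

\subsection{Flatness}\label{sub.flat}
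Let $S\to\mc A$ be any flat local map of noetherian local rings, $\m$ the maximal ideal of $S$ and $k$ its residue field. An $\mc A$-module is called \emph{flat} if it is flat over $S$. The closed fibre $-\otimes_Sk$ is denoted by the corresponding roman letter or by a bar. For an ideal $I\subseteq S$ and a map $u$, we write $u\equiv0\bmod I$ if the image of $u$ lies in $I$ times the target.

The kernel of a surjection of flat modules is flat and commutes with base change. Hence a free resolution of a flat module reduces to a free resolution of its closed fibre.

\begin{lem}\label{lem.flat}
Let $\mc U$, $\mc V$ and $\mc W$ be flat $\mc A$-modules.
\begin{enumerate}
\item[(i)] A map from any $\mc A$-module to $\mc W$ with injective closed fibre is injective with flat cokernel. If the closed fibre is bijective, so is the map.
\item[(ii)] If $\mc U\xrightarrow{d}\mc V\xrightarrow{u}\mc W$ is a complex with exact closed fibre, then it is exact, $\coker u$ is flat, and $\ker d\to\ker\bar d$ is surjective.
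\item[(iii)] If $\Hom_A(U,V)=0$, then $\Hom_{\mc A}(\mc U,\mc V)=0$. If $\Ext^1_A(U,V)=0$, then $\Ext^1_{\mc A}(\mc U,\mc V)=0$ and every map $U\to V$ lifts to a map $\mc U\to\mc V$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) is \cite[Theorem 22.5]{mat} together with Nakayama's lemma.

(ii) By (i) the map $\coker d\to\mc W$ is injective with flat cokernel. Hence $\coker d$ and then $\im d$ are flat, and so $\ker d$ commutes with base change.

(iii) Apply (i) and (ii) to the first terms of $\Hom_{\mc A}(F_\bullet,\mc V)$, where $F_\bullet$ is a free resolution of $\mc U$.
\end{proof}

\subsection{Three classical results}\label{sub.class}
\emph{Approximation} \cite[Theorem 1.10]{art:69}. Let $C$ be the henselisation of a finitely generated $\mathbb Z$-algebra at a prime ideal. A finite system of polynomial equations over $C$ which is solvable in the completion of $C$ is solvable in $C$.

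\smallskip
\emph{Flatness in a limit} \cite[11.2.6]{EGA}, \cite[Tags 00QX, 00R6]{SP}. A local map $S\to C$ of noetherian local rings, essentially of finite type, is a filtered direct limit of local maps $S_\lambda\to C_\lambda$ with the following properties. The rings $S_\lambda$ and $C_\lambda$ are essentially of finite type over $\mathbb Z$, and $C$ is a localisation of $C_\lambda\otimes_{S_\lambda}S$. If a matrix over some $C_\lambda$ has $S$-flat cokernel over $C$, then it has $S_\mu$-flat cokernel over $C_\mu$ for all large $\mu$.

\smallskip
\emph{Ischebeck's bound} \cite[3.1.24]{BH}. If $L$ has finite injective dimension over a noetherian local ring $A$, then for every $A$-module $U$
\begin{equation}\label{eq.isch}
\Ext^i_A(U,L)=0\quad\text{for}\quad i>\depth A-\depth U.
\end{equation}
(A non-zero $L$ has injective dimension $\depth A$ by \cite[3.1.17]{BH}. The bound follows by induction on $\depth U$ and Nakayama's lemma.)

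\section{Lifting submodules}\label{sec.lift}
We keep the setting of Section \ref{sub.flat}. Consider maps $F_1\xrightarrow{d}F_0\xrightarrow{u}\mc Y$ with $F_0$ and $F_1$ free and $\mc Y$ flat. Put $X=\im\bar u$ and $Z=\coker\bar u$. Our hypothesis concerns the closed fibre only:
\begin{equation}\label{eq.hyp}
\bar F_1\xrightarrow{\;\bar d\;}\bar F_0\xrightarrow{\;\bar u\;}Y\ \text{ is exact}\qquad\text{and}\qquad\Ext^1_A(X,Z)=0.
\end{equation}

\begin{lem}\label{lem.step}
Assume \eqref{eq.hyp}, and that $ud\equiv0\bmod H$ for an ideal $H\subseteq\m$. Then there are maps $v,w\equiv0\bmod H$ such that $(u-v)(d-w)\equiv0\bmod\m H$.
\end{lem}
\begin{proof}
We may divide by $\m H$ and so assume $\m H=0$. By flatness $H\mc Y=H\otimes_kY$ and $u(HF_0)=H\otimes_kX$. Thus $ud$ induces a map $c\colon\bar F_1\to H\otimes_kY$.

By Lemma \ref{lem.flat}(ii) over $S/H$, any $x\in\ker\bar d$ lifts to an $\tilde x\in F_1$ with $d\tilde x\in HF_0$. Then $c(x)=u(d\tilde x)$ lies in $H\otimes_kX$. So $c$ induces a map $\im\bar d\to H\otimes_kZ$. As $\bar F_0/\im\bar d=X$ and $\Ext^1_A(X,Z)=0$, this map extends to $\bar F_0$. Lift the extension to $v\colon F_0\to H\mc Y$.

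Now $(u-v)d$ has image in $H\otimes_kX=u(HF_0)$, so it equals $uw$ for some $w\colon F_1\to HF_0$. Since $vw=0$, we get $(u-v)(d-w)=0$.
\end{proof}

Given an ideal $I\subseteq\m$, we mark objects over $S^\circ=S/I$ with a circle.

\begin{prop}\label{prop.lift}
Suppose $\mc A$ is algebraic over $S$. Let $\mc Y$ be flat and let $\mc X^\circ$ be a submodule of $\mc Y^\circ=\mc Y/I\mc Y$ with $S^\circ$-flat quotient and closed fibre $X\subseteq Y$. If $\Ext^1_A(X,Y/X)=0$, then $\mc X^\circ$ is the image of a submodule $\mc X\subseteq\mc Y$ with flat quotient.
\end{prop}
\begin{proof}
Lift a free presentation of $\mc X^\circ$ to maps $F_1\xrightarrow{d}F_0\xrightarrow{u}\mc Y$. They satisfy \eqref{eq.hyp}, and $ud\equiv0\bmod I$. It suffices to change $u$ and $d$, keeping them fixed modulo $I$, so that $ud=0$. For then $\mc X=\im u$ has flat quotient by Lemma \ref{lem.flat}(ii).

Write $I=(t_1,\dots,t_r)$, present $\mc Y$ as the cokernel of a matrix $p$, and represent $u$ and $d$ by matrices. We are given an identity of matrices
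\begin{equation}\label{eq.given}
ud=\textstyle\sum t_iy_i+pz_0,
\end{equation}
and we want matrices $v_i$, $w_i$ and $z$ over $\mc A$ with
\begin{equation}\label{eq.want}
\textstyle\bigl(u-\sum t_iv_i\bigr)\bigl(d-\sum t_iw_i\bigr)=pz.
\end{equation}

Apply Lemma \ref{lem.step} repeatedly, with $H=\m^jI$ for $j=0,1,2,\dots$. Step $j$ changes the $v_i$ and $w_i$ by matrices with entries in $\m^j\mc A$, so they converge in the completion $\hat{\mc A}$. In the limit the left side of \eqref{eq.want} vanishes as a map to $\mc Y\otimes_{\mc A}\hat{\mc A}$, by Krull's intersection theorem. Hence \eqref{eq.want} is solvable over $\hat{\mc A}$. If $S$ is essentially of finite type over $\mathbb Z$, Artin's theorem gives a solution over $\mc A$.

The general case reduces to this one. The ring $\mc A$ is a filtered union of local rings $C$, essentially of finite type over $S$, with henselisation $\mc A$. Choose $C$ to contain the entries of the matrices in \eqref{eq.given}. Both $C$ and the cokernel of $p$ over $C$ are $S$-flat, as $C\to\mc A$ is faithfully flat. Write $S\to C$ as a limit as in Section \ref{sub.class}. For large $\lambda$ the $t_i$ come from $S_\lambda$, the identity \eqref{eq.given} comes from $C_\lambda$, and both $C_\lambda$ and the cokernel of $p$ over $C_\lambda$ are $S_\lambda$-flat.

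The map from the closed fibre of $C_\lambda$ to $A$ is composed of a base field extension, a localisation and a henselisation. It is local, hence faithfully flat. So \eqref{eq.hyp} descends to $C_\lambda$, and therefore holds for its henselisation $C_\lambda^{\mathrm h}$. By the case already treated, \eqref{eq.want} has a solution over $C_\lambda^{\mathrm h}$. Its image in $\mc A$ is the required solution.
\end{proof}

\begin{rem}
If $S$ is artinian the iteration stops, and neither approximation nor limits are needed.
\end{rem}

\section{Maps of deformation functors}\label{sec.maps}
Let $A$ be any local algebraic $k$-algebra and let $E\colon0\to X\to Y\to Z\to0$ be an exact sequence of $A$-modules. For $T=X,Y,Z$ let $p_T\colon\Def_{(A,E)}\to\Def_{(A,T)}$ be the map which forgets the other two terms.

\begin{thm}\label{thm.seq}
\leavevmode
\begin{enumerate}
\item[(i)] $p_Y$ is injective if $\Hom_A(X,Z)=0$, and smooth if $\Ext^1_A(X,Z)=0$.
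\item[(ii)] $p_X$ is injective if $\Ext^1_A(Z,Y)=0$, and smooth if $\Ext^2_A(Z,Y)=0$.
\item[(iii)] $p_Z$ is injective if $\Ext^1_A(Y,X)=0$, and smooth if $\Ext^2_A(Y,X)=0$.
\end{enumerate}
The same holds for the maps $\Def^{\mc A}_E\to\Def^{\mc A}_T$.
\end{thm}
\begin{proof}
The deformation of the algebra is never altered below, so the proof covers both kinds of functors.

\emph{Smoothness.} We are given a deformation $0\to\mc X^\circ\to\mc Y^\circ\to\mc Z^\circ\to0$ of $E$ to $S^\circ=S/I$, and liftings to $S$ of the algebra and of one term. We must lift the sequence. Case (i) is Proposition \ref{prop.lift}. For the other two cases choose a free $\mc A$-module $\mc F$ and a surjection $\mc F^\circ\to\mc Y^\circ$.

(ii) Here $\mc X$ is given. The kernel of $\mc X^\circ\oplus\mc F^\circ\to\mc Y^\circ$ has closed fibre $\Omega\cong\ker(F\to Z)$, and $\Ext^1_A(\Omega,Y)=\Ext^2_A(Z,Y)=0$. By Proposition \ref{prop.lift}, $\mc Y^\circ$ lifts to a flat quotient $\mc Y$ of $\mc X\oplus\mc F$. The map $\mc X\to\mc Y$ is injective with flat cokernel by Lemma \ref{lem.flat}(i).

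(iii) Here $\mc Z$ is given. Lift $\mc F^\circ\to\mc Z^\circ$ to a surjection $\mc F\to\mc Z$. Its kernel $\mc K$ is flat, and $\mc K^\circ$ contains $\mc W^\circ=\ker(\mc F^\circ\to\mc Y^\circ)$ with quotient $\mc X^\circ$. Since $\Ext^1_A(W,X)=\Ext^2_A(Y,X)=0$, Proposition \ref{prop.lift} lifts $\mc W^\circ$ to $\mc W\subseteq\mc K$ with flat quotient. Then $0\to\mc K/\mc W\to\mc F/\mc W\to\mc Z\to0$ is the required lifting.

\emph{Injectivity.} Take two deformations $0\to\mc X_j\to\mc Y_j\to\mc Z_j\to0$, $j=1,2$, with the same image. Identify their algebras and their common term. We use Lemma \ref{lem.flat}(iii).

(i) The maps $\mc X_1\to\mc Z_2$ and $\mc X_2\to\mc Z_1$ vanish, so $\mc X_1=\mc X_2$ in $\mc Y$.

(ii) As $\Ext^1_{\mc A}(\mc Z_1,\mc Y_2)=0$, the identity of $\mc X$ extends to $g\colon\mc Y_1\to\mc Y_2$. Then $\bar g-1$ comes from a map $Z\to Y$. Lift this map to $\mc Z_1\to\mc Y_2$ and subtract it from $g$. Now $\bar g=1$, so $g$ gives an isomorphism of deformations of $E$.

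(iii) As $\Ext^1_{\mc A}(\mc Y_1,\mc X_2)=0$, the identity of $\mc Z$ lifts to $g\colon\mc Y_1\to\mc Y_2$. Correct $g$ in the same way by a lifting of $\bar g-1\colon Y\to X$.
\end{proof}

Now let $A$ be Cohen-Macaulay and let $E$ be one of the sequences \eqref{eq.AB}, minimal or not. By \eqref{eq.isch} we have $\Ext^i_A(M,L)=0=\Ext^i_A(M',L')$ for $i=1,2$. Apply Theorem \ref{thm.seq}(iii) to the first sequence and (ii) to the second. In both cases $p_N\colon\Def_{(A,E)}\to\Def_{(A,N)}$ is injective and smooth, hence an isomorphism.

\begin{defn}\label{def.sigma}
If $T$ is one of the other two terms of $E$, put $\sigma_T=p_T\circ p_N^{-1}$. Define $\sigma^{\mc A}_T\colon\Def^{\mc A}_N\to\Def^{\mc A}_T$ likewise.
\end{defn}

The maps of \cite[3.1]{ile:19} are defined by extending a deformation of $N$ to a particular deformation of $E$ and taking its term $\mc T$. Since $p_N$ is injective, they coincide with ours.

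The next theorem contains Theorems A and B, and more generally \cite[5.5, 5.7--5.9]{ile:19}.

\begin{thm}\label{thm.sigma}
The maps $\sigma_T$ and $\sigma_T^{\mc A}$ are injective, respectively smooth, if the group in the following table vanishes.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cc}
T&\text{injective}&\text{smooth}\\\hline
L'&\Hom_A(N,M')&\Ext^1_A(N,M')\\
M&\Hom_A(L,N)&\Ext^1_A(L,N)\\
L&\Ext^1_A(N,M)&\Ext^2_A(N,M)\\
M'&\Ext^1_A(L',N)&\Ext^2_A(L',N)
\end{array}
\]
When smooth, they are formally smooth and take versal elements to versal elements.
\end{thm}
\begin{proof}
As $p_N$ is an isomorphism, the first two rows are Theorem \ref{thm.seq}(i), the third is (ii) and the fourth is (iii). If $h_R\to\Def_{(A,N)}$ is smooth, so is its composition with a smooth $\sigma_T$, and similarly for $\sigma_T^{\mc A}$.
\end{proof}

\section{Approximations of Cohen-Macaulay modules}\label{sec.C}
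Assume in this section, as in \cite[6.6]{ile:19}, that $k$ is separable over $\vL/\m_\vL$. For $R\in\mathsf H$ put $t_R^*=\m_R/(\m_R^2+\m_\vL R)$. By separability, $h_R(k[\eps])=\Der_\vL(R,k)$ is the dual of $t_R^*$. The base ring $R$ of a (formally) versal element for $F$ is \emph{minimal} if $h_R(k[\eps])\to F(k[\eps])$ is bijective.

Fix a flat algebraic $\vL$-algebra $\mc A$ with $A=\mc A\otimes_\vL k$ Cohen-Macaulay. Let $f_1,\dots,f_n\in\mc A$ map to a regular sequence in $A$, generating the ideal $J$. Put $\mc B=\mc A/(f)$ and $B=A/J$. Let $N$ be an MCM $B$-module, with $\pi\colon M\to N$ as in \eqref{eq.AB} over $A$.

The sequence $f$ is regular on $A$ and on $M$. By repeated use of Lemma \ref{lem.flat}(i), $\mc B_S$ is flat over $S$, and so is $\mc M/(f)\mc M$ for every deformation $\mc M$ of $M$ to $S$. Let $\phi$ be the composition
\[
\Def^{\mc B}_N\lra\Def^{\mc A}_N\xrightarrow{\;\sigma^{\mc A}_M\;}\Def^{\mc A}_M.
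\]

A \emph{lifting} of $N$ to $A/J^2$ is an $A/J^2$-module $N_1$ with $N_1/JN_1=N$ such that multiplication gives an isomorphism $N\otimes_BJ/J^2\cong JN_1$. The existence of a lifting is the condition written $\operatorname{ob}(A/J^2\to B,N)=0$ in \cite{ile:19}.

\begin{thm}\label{thm.C}
Suppose $N$ lifts to $A/J^2$. Suppose $\Def^{\mc B}_N$ and $\Def^{\mc A}_M$ have formally versal elements over complete minimal base rings $R^N$ and $R^M$, or versal elements over algebraic minimal base rings $R^N$ and $R^M$. Then there is a map $g\colon R^M\to R^N$ lifting $\phi$. Every such $g$ is surjective, and its kernel is generated by elements lifting a basis of $V=\ker(t^*_{R^M}\to t^*_{R^N})$.
\end{thm}

The proof needs two lemmas.

\begin{lem}\label{lem.split}
If $N$ lifts to $A/J^2$, then $M/JM\to N$ has a section.
\end{lem}
\begin{proof}
The Koszul resolution of $B$ identifies $\Ext^n_A(B,U)$ with $U/JU$, naturally in $U$. Since $J/J^2\cong B^n$, the extensions
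\[
0\to B^n\to A/J^2\to B\to0\qquad\text{and}\qquad0\to N^n\to N_1\to N\to0
\]
have components $b_1,\dots,b_n\in\Ext^1_A(B,B)$ and $e_1,\dots,e_n\in\Ext^1_A(N,N)$. On the Koszul complex $b_i$ is, up to sign, contraction with the $i$th dual basis vector. So the Yoneda product $b_1\cdots b_n$ is $\pm1$ in $\Ext^n_A(B,B)=B$.

View an element $x\in N$ as a map $B\to N$. A preimage of $x$ in $N_1$ defines a map from the first extension to the second, which shows that $e_i\,x=x\,b_i$. Consequently
\[
e_1\cdots e_n\,x=x\,b_1\cdots b_n=\pm x\quad\text{in}\quad\Ext^n_A(B,N)=N,
\]
with a sign independent of $x$.

By \eqref{eq.isch}, $\Ext^{n+1}_A(N,L)=0$. Hence $\pm e_1\cdots e_n=\pi\xi$ for some $\xi\in\Ext^n_A(N,M)$. The linear map $x\mapsto\xi x\in\Ext^n_A(B,M)=M/JM$ is a section.
\end{proof}

\begin{lem}\label{lem.block}
Let $I\subseteq\m_S$ be an ideal with $\m_SI=0$, let $\mc Y$ be a flat $\mc B_S$-module, and let $\mc N^\circ$ be a deformation of $N$ to $S/I$. Suppose there is a map $\mc Y\to\mc N^\circ$ whose closed fibre $Y\to N$ has a section. Then $\mc N^\circ$ lifts to a deformation over $S$.
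\end{lem}
\begin{proof}
Let $(P,\partial)$ be a free resolution of $\mc Y$. Let $F$ be a graded free $\mc B_S$-module such that $F/IF$, with a differential $\delta$, is a minimal free resolution of $\mc N^\circ$. Choose graded maps $\alpha\colon P\to F$ and $\beta\colon F\to P$ such that $\alpha$ modulo $I$ is a chain map over $\mc Y\to\mc N^\circ$, and $\bar\beta$ is a chain map over the section.

By minimality $\bar\alpha\bar\beta$ is an automorphism, hence so is $\alpha\beta$. Replace $\beta$ by $\beta(\alpha\beta)^{-1}$; then $\bar\beta$ is still a chain map and $P=F\oplus\ker\alpha$. In this decomposition the two chain map conditions say that
\[
\partial=\begin{pmatrix}a&b\\c&e\end{pmatrix}\qquad\text{with}\quad a\equiv\delta,\ \ b\equiv0\bmod I\quad\text{and}\quad c\equiv0\bmod\m_S.
\]
Since $\partial^2=0$ and $\m_SI=0$, we get $a^2=-bc=0$. By Lemma \ref{lem.flat}(ii) the cokernel of $a\colon F_1\to F_0$ is flat, and it lifts $\mc N^\circ$.
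\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.C}]
The map $g$ exists by versality, or by formal versality applied successively to the rings $R^N/\m_{R^N}^q$. Fix a section $s\colon N\to M/JM$ by Lemma \ref{lem.split}.

\emph{Surjectivity.} Let $\mc N$ be a deformation to $k[\eps]$ such that $\phi(\mc N)$ is trivial. Then there is a map $M[\eps]\to\mc N$ lifting $\pi$. Its restriction to $M$ factors through $M/JM$, and composing with $s$ gives a $B$-linear section of $\mc N\to N$. So $\mc N$ is trivial. By minimality the linear map $h_{R^N}(k[\eps])\to h_{R^M}(k[\eps])$ is injective. Dually $t^*_{R^M}\to t^*_{R^N}$ is surjective, so $\m_{R^M}R^N=\m_{R^N}$ by Nakayama's lemma.

For complete rings this implies that $g$ is surjective \cite[Theorem 8.4]{mat}. In the algebraic case $g$ is the henselisation of a map of finite type which is unramified at the given point, with trivial residue field extension. Such a map is locally an \'etale map followed by a surjection \cite[18.4.7]{EGA}, so again $g$ is surjective.

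\emph{The kernel.} Write $R=R^M$, $\m=\m_R$ and $\fa=\ker g$. Since $g$ is surjective, $\fa$ maps onto $V$. By Nakayama's lemma it remains to prove
\begin{equation}\label{eq.ker}
\fa\cap(\m^2+\m_\vL R)\subseteq\m\fa.
\end{equation}
For $q\geq1$ let $\rho\colon R\to S=R/(\m\fa+\m^q)$ be the projection and put $I=\rho(\fa)$. Then $\m_SI=0$, and $S/I$ is a quotient of $R^N$, so it carries an induced deformation $\mc N^\circ$ of $N$.

The deformation $\mc M$ of $M$ induced by $\rho$ lifts $\phi(\mc N^\circ)$. This gives a map $\mc M/(f)\mc M\to\mc N^\circ$ with closed fibre $M/JM\to N$, so $\mc N^\circ$ lifts to $S$ by Lemma \ref{lem.block}. By formal versality $R^N\to S/I$ lifts to a map $\tau\colon R^N\to S$.

The difference $\rho-\tau g\colon R\to I$ is a $\vL$-derivation into a module killed by $\m$, so it vanishes on $\m^2+\m_\vL R$. On $\fa$ it equals $\rho$. Thus the left side of \eqref{eq.ker} lies in $\m\fa+\m^q$ for every $q$, and Krull's intersection theorem gives \eqref{eq.ker}.
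\end{proof}

\end{document}
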